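\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\QQ}{\mathsf{QQ}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\PBQP}{\mathsf{PromiseBQP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}{\mathrm{size}_\Pi}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Cstar}{\mathcal{C}^{\star}}
\newcommand{\vx}{\mathbf{x}}

\begin{document}

\title{A complete problem for separations between\\ classical and quantum learners}
\author{Claude}
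\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known quantum advantages in learning from classical examples come in two forms. Those with a classical trained model rest on specific cryptographic problems. Those built from general quantum computations rely on hard-to-evaluate concepts, and on a tailored input distribution or an average-case assumption. We show that the strengths of both can be had at once. Assuming only $\BQP\not\subseteq\Ppoly$ and classically secure one-way functions, we construct a class of binary concepts that are efficiently evaluatable classically. A quantum learner learns it under \emph{every} distribution and outputs a classical circuit. No efficient classical learner achieves error $1/2-1/n$ under the \emph{uniform} distribution, even with membership queries and advice. Moreover, given one-way functions, this class is complete: a classical learner for it would dequantize every efficient quantum PAC learner with classical data. The class therefore exhibits a separation if any learning problem does. Finally, we replace one-way functions by the mere hardness of classical learning, which gives conditional separations for decision trees and DNF formulas.
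\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question in quantum machine learning is which computational assumptions allow a quantum learner to outperform all classical learners on classical data. Gyurik and Dunjko~\cite{GD23} organized this question around two sources of hardness. A classical learner may be unable to \emph{evaluate} the labeling function, or it may be unable to \emph{identify} a labeling function that is easy to evaluate. They proved separations of both kinds. For identification, they used a restricted discrete cube root assumption and concepts with non-binary labels. For evaluation, they showed that any $\BQP$-complete problem can be used, provided that $\BQP$ is hard on average or contains a hard random self-reducible problem. The input distribution in the second result is produced by a reduction, and they point out that it is artificial.

Later work has kept this division. The worst-case assumption $\BQP\not\subseteq\Ppoly$ is now known to give separations based on evaluation~\cite{MGD24, PG24, BME26}, but these arguments do not give hardness under the uniform distribution. Identification of quantum functions is known to be hard for learners with a fixed hypothesis class, under assumptions about the polynomial hierarchy~\cite{MMD25}. To our knowledge, every separation in which the quantum learner outputs a classical model still uses a specific cryptographic problem~\cite{SG04, GD23, JGM24, BKS26}. This might suggest that an advantage in training alone needs special structure, such as a trapdoor that Shor's algorithm can recover.

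In this paper we show that no such structure is needed. We encrypt the key of a pseudorandom function with a one-time pad whose bits are the answers to instances of a $\BQP$-complete problem, and we let the data reveal the instances and the ciphertext. A PAC learner has to succeed on every concept, and hence on every choice of instances. Worst-case hardness thus enters through the concept, and the input distribution can stay uniform.

\subsection*{Contributions}

Our results are the following, grouped by section.

\medskip
\noindent\textbf{\underline{Section 3}}:
\begin{itemize}
\item We show how to change a Boolean function on a small fraction of its inputs so that a chosen message can be list-decoded from \emph{any} sufficiently large set of positive examples (Lemma~\ref{lem:mark}). This is what lets our quantum learner work under every distribution.
\item Our main result is Theorem~\ref{thm:main}. From $\BQP\not\subseteq\Ppoly$ and one-way functions, we obtain a separation with binary, classically evaluatable concepts and classical hypotheses. The quantum learner is distribution-free, and classical learners fail under the uniform distribution.
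\end{itemize}

\noindent\textbf{\underline{Section 4}}:
\begin{itemize}
\item Given one-way functions, we prove that the same class is classically learnable if and only if \emph{every} quantumly learnable problem is (Theorem~\ref{thm:complete}). In particular, an advantage with quantum hypotheses exists if and only if an advantage with classical hypotheses does.
\item We remove the cryptographic assumption. If $\BQP$ is hard at all large input lengths, then every classically evaluatable class that is hard for classical learners with advice can be turned into a separation (Theorem~\ref{thm:generic} and Corollary~\ref{cor:trees}).
\end{itemize}

\noindent\textbf{\underline{Section 5}}:
\begin{itemize}
\item We compare with earlier separations, credit the techniques we build on, and state what remains open.
\end{itemize}

\section{Formalizing the learning problems and the assumptions}
\label{sec:background}

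Section~\ref{subsec:pac} recalls the learning framework of~\cite{GD23}. Section~\ref{subsec:complexity} states our assumptions and the published results that we use. Constructions are given for all sufficiently large $n$.

\subsection{Learning separations in the PAC framework}
\label{subsec:pac}

A learning problem $(\mathcal{C},\mathcal{D})$ consists of sets $\mathcal{C}_n$ of Boolean functions on strings of length $\poly(n)$, together with input distributions $\mathcal{D}_n$. A learner receives independent classical examples $(u,c(u))$ with $u\sim\mathcal{D}_n$. For every $c\in\mathcal{C}_n$ it must, in time $\poly(n,1/\epsilon,1/\delta)$ and with probability at least $1-\delta$, output a hypothesis $h$ with $\Pr_{u\sim\mathcal{D}_n}[h(u)\neq c(u)]\le\epsilon$.

\begin{definition}[Categories of learning problems~\cite{GD23}]
A problem is in $\CC$ if it has a classical learner with classically evaluatable hypotheses. It is in $\QC$ if it has a quantum learner with classically evaluatable hypotheses, and in $\QQ$ if it has a quantum learner with quantumly evaluatable hypotheses. A problem in $\QC\setminus\CC$ exhibits a $\CC/\QC$ separation, and a problem in $\QQ\setminus\CC$ exhibits a $\CC/\QQ$ separation.
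\end{definition}

Clearly $\CC\subseteq\QC\subseteq\QQ$. We take classical hypotheses to be Boolean circuits. This loses nothing, since a bounded-error evaluator can be amplified and its coins fixed at random. A learner \emph{with advice} also receives a string of polynomial length that depends only on $(n,\epsilon,\delta)$. Our main lower bound holds for the following much easier task.

\begin{definition}[Weak learning]
\label{def:weak}
A classical polynomial-time algorithm \emph{weakly learns} $\mathcal{C}$ if the following holds for all large $n$ and all $c\in\mathcal{C}_n$. Given uniform examples of $c$ and membership queries to $c$, it outputs with probability at least $2/3$ a circuit whose error under the uniform distribution is at most $1/2-1/n$.
\end{definition}

\subsection{Complexity theory}
\label{subsec:complexity}

Fix any problem $\Pi$ that is $\PBQP$-complete under many-one reductions, such as circuit acceptance or time evolution under a universal family of Hamiltonians. We encode instances so that they can be padded to any greater length. Let $V_n\subseteq\bits^n$ be the set of instances that satisfy the promise, and let $\Pi(x)\in\bits$ be the answer for $x\in V_n$. For a tuple $\vx=(x_1,\dots,x_\lambda)$ we write $\Pi(\vx)=(\Pi(x_1),\dots,\Pi(x_\lambda))$.

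Let $\size(n)$ be the size of the smallest Boolean circuit that agrees with $\Pi$ on $V_n$. Then $\PBQP\not\subseteq\Ppoly$ says that $\size$ is not polynomially bounded. This is implied by $\BQP\not\subseteq\Ppoly$.

By a \emph{one-way function} we mean one that is secure against classical polynomial-size circuits at all large input lengths. It may or may not be secure against quantum computers. We use four standard results.

\begin{fact}[Pseudorandom functions~\cite{HILL99, GGM86}]
\label{fact:prf}
If one-way functions exist, there are functions $F_k(a)\in\bits$, computable in time $\poly(|k|,|a|)$, with the following property. For every constant $d$, all large $\lambda$ and all $n\le\lambda^d$, no oracle circuit of size $\lambda^d$ distinguishes $F_k:\bits^n\to\bits$, for uniform $k\in\bits^\lambda$, from a uniformly random function with advantage more than $1/20$.
\end{fact}

\begin{fact}[Extractors~\cite{GUV09}]
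\label{fact:ext}
There is a constant $C\geq 1$ such that for all $1\le r\le n/4$ and $0<\gamma<1/2$ there is an efficiently computable map $\Ext:\bits^n\times[J]\to\bits^{2r}$ with $J\le(n/\gamma)^C$ and the following property. If $a$ is uniform on a set of at least $2^{4r}$ strings and $s$ is uniform on $[J]$, then $\Ext(a,s)$ is $\gamma$-close to uniform in total variation distance.
\end{fact}

\begin{fact}[Boosting~\cite{Sch90, Fre95}]
\label{fact:boost}
Suppose that, for every distribution on a set $V$, an algorithm uses $m$ examples of a function and time $t$, and outputs with probability at least $\gamma$ a circuit of error at most $1/2-\gamma$. Then the function can be learned under every distribution on $V$ from $\poly(m,1/\gamma,1/\epsilon,1/\delta)$ examples in time $\poly(t,1/\gamma,1/\epsilon,1/\delta)$. Both polynomials are universal.\footnote{The success probability $\gamma$ is first raised in the usual way, by repeating the algorithm and validating on fresh examples.}
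\end{fact}

\begin{fact}[Occam's razor~\cite{BEHW87}]
\label{fact:occam}
Let $\mathcal{H}$ be finite. With probability at least $1-\delta$, every $h\in\mathcal{H}$ that is consistent with a sample of size at least $(\ln|\mathcal{H}|+\ln(1/\delta))/\epsilon$ has error at most $\epsilon$.
\end{fact}

\section{Learning separations from worst-case hardness}
\label{sec:main}

We first explain how a concept can carry a message that no input distribution can usefully hide. We then choose the message so that only a quantum learner can make use of it.

\subsection{Writing a message into the positive examples}
\label{subsec:mark}

The usual way to leak a string through binary labels is to reserve part of the input space for a lookup table, as is done with the modulus in~\cite{GD23}. This fails for a distribution that avoids the table. We instead force the label to $0$ outside a large set $A_w$ that depends on the message $w$. Every positive example then rules out some messages.

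\begin{lemma}
\label{lem:mark}
Let $K=K(n)$ and $1/\eta=1/\eta(n)$ be efficiently computable, polynomially bounded positive integers. There are a power of two $q=\poly(n)$ and sets $A_w\subseteq\bits^n\times\mathbb{F}_q$, one for each $w\in\bits^K$, such that:
\begin{itemize}
\item[(a)] Given $w$, membership in $A_w$ can be decided in classical polynomial time.
\item[(b)] For all $w$ and $a$ we have $\Pr_{z\in\mathbb{F}_q}[(a,z)\notin A_w]\le\eta$.
\item[(c)] Given any set $Z$ of at least $q^5$ points, a classical polynomial-time algorithm finds a list of at most $q$ strings that contains every $w$ with $Z\subseteq A_w$.
\end{itemize}
\end{lemma}

We prove the lemma in Appendix~\ref{app:mark}. The message is a curve in the plane $\mathbb{F}_q^2$. Each input selects a few points of the plane, and it lies in $A_w$ if these points miss the curve. Any $q^5$ inputs together select almost the whole plane, and the curve can be decoded from what is left.

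We apply the lemma to a \emph{base family}, by which we mean functions $f_k:\bits^n\to\bits$ that are classically computable in polynomial time from a key $k$ of length at most $\Lambda(n)=\poly(n)$. Put $K=\Lambda(n)(n+1)+1$. For $\lambda\le\Lambda(n)$, $\vx\in(\bits^n)^\lambda$ and $y\in\bits^\lambda$, let $\langle\vx,y\rangle\in\bits^K$ be the concatenation of $\vx$ and $y$, padded with $10\cdots0$.

\begin{definition}[Masked concept class]
\label{def:masked}
For any message $w$ and key $k$, let
\[
h_{w,k}(a,z)=\begin{cases} f_k(a) & \text{if }(a,z)\in A_w,\\ 0 & \text{otherwise.}\end{cases}
\]
The \emph{masked class} of the base family consists of all $h_{w,k}$ such that $k$ is a key of the family and
\[
w=\langle\vx,\,k\oplus\Pi(\vx)\rangle\quad\text{for some }\vx\in V_n^{|k|}.
\]
\end{definition}

\begin{remark}[Efficient evaluation]
Each concept is classically computable in polynomial time from its specification $(w,k)$. The problem $\Pi$ only determines which pairs $(w,k)$ belong to the class.
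\end{remark}

\begin{lemma}
\label{lem:quantum}
Every masked class is quantumly learnable under every distribution, with classical hypotheses.
\end{lemma}

This lemma needs no assumption, and its proof is also in Appendix~\ref{app:mark}.

\subsection{Learning separation with efficiently evaluatable concepts}
\label{subsec:sep}

\begin{definition}
\label{def:cstar}
Let $\Cstar_n$ be the masked class, with $\eta=n^{-2}$, of the family of pseudorandom functions $F_k:\bits^n\to\bits$ with keys of all lengths $1\le|k|\le n$.
\end{definition}

\begin{theorem}
\label{thm:main}
Assume that one-way functions exist and that $\PBQP\not\subseteq\Ppoly$. Then $\Cstar$ is a class of binary, classically evaluatable concepts on $n+O(\log n)$ bits such that:
\begin{itemize}
\item[(a)] $\Cstar$ is quantumly learnable under every distribution, with classical hypotheses.
\item[(b)] No classical algorithm weakly learns $\Cstar$, even with advice.
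\end{itemize}
In particular, $\Cstar$ exhibits a $\CC/\QC$ separation under the uniform distribution.
\end{theorem}

The proof is in Appendix~\ref{app:main}. We describe its two halves below.

\paragraph{Quantum learnability}
If the sample contains few distinct positive examples, the learner memorizes them. Otherwise it decodes a short list of candidate messages. For each candidate it solves the instances of $\Pi$, removes the pad, and checks the resulting circuit against the sample. Solving instances of $\Pi$ is the only quantum step.

\paragraph{Classical non-learnability}
The proofs in~\cite[Section 3]{GD23} generate labeled data classically and pass it to the learner. For general quantum functions this is believed to be impossible~\cite{MMD25}, and indeed our reduction cannot compute the pad $\Pi(\vx)$. It can, however, \emph{test a guess} $v$ for the pad. It picks a key $k$, uses the message $\langle\vx,k\oplus v\rangle$, and runs the learner. If $v=\Pi(\vx)$, the target is in the class and the learner must succeed. If $v$ is uniform, the message is independent of $k$ and the learner must fail. This holds for every tuple $\vx$, so we obtain a weak predictor for $\Pi$ under every distribution on instances. The minimax theorem then gives a small circuit that is correct on all instances.

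\paragraph{Hardness assumptions}
The standard discrete cube root assumption against circuits implies both of our assumptions, since it provides a one-way function and Shor's algorithm breaks it. The same is true of the discrete logarithm assumption. No converse is known. For example, Theorem~\ref{thm:main} would survive efficient classical algorithms for factoring and discrete logarithms, provided that lattice problems and the simulation of quantum dynamics remain hard.

\begin{remark}[Size of the separation]
The reduction has polynomial overhead. A weak learner running in time $t\le2^{n/2}$ gives either circuits of size $\poly(t,n)$ for $\Pi$, or a distinguisher of that size for $F$ with $n$-bit keys. If both tasks need size $2^{n^{\Omega(1)}}$, then so does classical learning.
\end{remark}

\paragraph{Conclusion}
Every $\PBQP$-complete problem gives a separation whose hardness lies in identification, with no average-case assumption on that problem and no random self-reduction. The theorem also gives a binary-valued separation with efficiently evaluatable concepts, a feature that was left open for the construction in~\cite[Section 3.3]{GD23}.

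\section{Completeness and the necessity of the assumptions}
\label{sec:necessity}

Theorem~\ref{thm:main} makes one assumption about quantum computation and one about cryptography. We examine them in turn.

\subsection{A complete learning problem}
\label{subsec:complete}

Learning separations might exist even if $\PBQP\subseteq\Ppoly$, because small circuits can be hard to find. The next theorem shows that $\Cstar$ captures this case as well.

\begin{theorem}
\label{thm:complete}
Assume that one-way functions exist. The following statements are equivalent.
\begin{itemize}
\item[(i)] Some classical algorithm weakly learns $\Cstar$.
\item[(ii)] For every $\alpha>0$, some classical algorithm learns $\Pi$ under every distribution on $V_n$, in time $\poly(n,1/\epsilon,1/\delta)$, from $n^\alpha\cdot\poly(1/\epsilon,1/\delta)$ examples.
\item[(iii)] $\CC=\QQ$.
\item[(iv)] $\CC=\QC$.
\end{itemize}
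The equivalence also holds if all classical learners are given advice. In that case the four statements are equivalent to $\PBQP\subseteq\Ppoly$.
\end{theorem}

The proof is in Appendix~\ref{app:complete}. The main step is from (ii) to (iii). We would like to replace a quantum learner by a classical predictor for its outputs. To train that predictor we need examples of the quantum learner's outputs, whereas the data contains only true labels. The two agree with probability $1-\rho$, but decreasing $\rho$ makes the quantum circuit larger, so the predictor needs more examples. The exponent $\alpha$ breaks this circle: the number of examples can be made to grow like $\rho^{-1/2}$, so that none of them is likely to be mislabeled. The short keys in Definition~\ref{def:cstar} are there to make $\alpha$ small.

\begin{corollary}
\label{cor:universal}
Assume that one-way functions exist. If any learning problem, under any distribution, exhibits a $\CC/\QQ$ separation, then $\Cstar$ exhibits a $\CC/\QC$ separation under the uniform distribution.
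\end{corollary}

Thus, given one-way functions, the hardness of $\Cstar$ follows from the weakest possible assumption. Against learners with advice, that assumption is exactly $\PBQP\not\subseteq\Ppoly$.

\subsection{Learning separations without cryptography}
\label{subsec:generic}

Some assumption about classical search cannot be avoided. If $\mathsf{NP}\subseteq\mathsf{BPP}$, a classical learner can minimize the empirical error over all circuits of the size that the quantum learner would output, and so $\CC=\QC$. We show that it is enough to assume that classical learning is hard for some efficiently evaluatable class.

\begin{theorem}
\label{thm:generic}
Suppose that $\size(n)=n^{\omega(1)}$. Let $\{f_k\}$ be a base family with keys of length $\Lambda(n)$, let $\mathcal{D}$ be any family of distributions, and let $1/\epsilon(n)$ be a polynomial with positive integer values. Suppose that no polynomial-time classical learner with advice learns $\{f_k\}$ under $\mathcal{D}$, for all large $n$, to error $\epsilon(n)$ with probability $2/3$. Then the masked class with $\eta=\epsilon/100$ exhibits a $\CC/\QC$ separation when $a\sim\mathcal{D}_n$ and $z$ is uniform. The separation holds against learners with advice.
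\end{theorem}

Each masked concept differs from the corresponding $f_k$ on at most an $\eta$ fraction of the inputs. In this sense every hard classical learning problem is close to a quantum advantage. A variant of the construction stays inside familiar classes of functions.

\begin{corollary}
\label{cor:trees}
Suppose that $\size(n)=n^{\omega(1)}$, and that polynomial-size decision trees are hard to learn under the uniform distribution in the sense of Theorem~\ref{thm:generic}. Then some class of polynomial-size decision trees exhibits a $\CC/\QC$ separation under the uniform distribution, and the quantum learner recovers the target exactly. The same holds for DNF formulas.
\end{corollary}

Both statements are proved in Appendix~\ref{app:generic}. The hypotheses of Theorem~\ref{thm:generic} are close to necessary for a separation of this kind. A separation with efficiently evaluatable concepts is itself a hard base family. If $\size$ is polynomially bounded, then no separation holds against learners with advice, because the implication from (ii) to (iii) in Theorem~\ref{thm:complete} is unconditional. What we assume in addition is that $\Pi$ is hard at all large lengths, and that learning is already hard at inverse-polynomial error.

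\section{Connections to other works}
\label{sec:discussion}

\subsection{Earlier separations}

Table~\ref{table:separations} lists the closest results. Yamasaki, Isogai and Murao~\cite{YIM23} extended the average-case approach of~\cite{GD23} to exponentially large concept classes. Molteni, Gyurik and Dunjko~\cite{MGD24} replaced average-case hardness by $\BQP\not\subseteq\Ppoly$, by requiring the learner to work under all distributions. P\'erez-Guijarro~\cite{PG24} studied necessary and sufficient conditions in terms of advice classes, and Bandyopadhyay et al.~\cite{BME26} proved a separation for predicting many-body dynamics. These works need no one-way functions. Their classical hardness comes from evaluating the concept, so it does not give a $\CC/\QC$ separation.

Molteni, Marshall and Dunjko~\cite{MMD25} proved hardness of identification for quantum functions. Their classical learner must output a member of the concept class and satisfy further conditions, whereas ours may output any circuit. Their concepts are hard to evaluate and ours are easy, so the two results are complementary. Servedio and Gortler~\cite{SG04} obtained a separation from one-way functions alone, but their quantum learner makes membership queries in superposition.

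\begin{table}[h]
\centering
\small
\begin{tabular}{c|c|c|c}
\textbf{Result} & \textbf{Assumption} & \textbf{Separation} & \textbf{Classically hard under}\\
\hline
\cite[Section 3.3]{GD23} & restricted discrete cube root & $\CC/\QC$ & uniform distribution\\
\hline
\cite{JGM24} & discrete cube root & $\CC/\QC$ & uniform distribution\\
\hline
\cite[Section 4]{GD23}, \cite{YIM23} & $\BQP$ is hard on average & $\CC/\QQ$ & the hard distribution\\
\hline
\cite{MGD24} & $\BQP\not\subseteq\Ppoly$ & $\CC/\QQ$ & some distribution\\
\hline
Theorem~\ref{thm:main} & $\BQP\not\subseteq\Ppoly$, one-way functions & $\CC/\QC$ & uniform distribution\\
\hline
Corollary~\ref{cor:universal} & $\CC\neq\QQ$, one-way functions & $\CC/\QC$ & uniform distribution
\end{tabular}
\caption{Separations with classical examples and unrestricted classical hypotheses.}
\label{table:separations}
\end{table}

\subsection{Origin of the techniques}

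Combining a pseudorandom function with labels that reveal an encoding of its key is an established way to separate learning models~\cite{DGR99, SG04, ELSW07, BHMS25}. Providing a key in a form that only a quantum computer can open also underlies the cryptographic separations of~\cite{SG04, GD23, JGM24, BKS26}. Lemma~\ref{lem:hybrid} below is Yao's hybrid argument~\cite{Yao82}, and Lemma~\ref{lem:minimax} is the standard minimax argument~\cite{GHR92, Fre95}. That partial information about the answers to many instances yields small circuits is known from the study of membership comparable sets~\cite{Ogi95}. The decoder in Lemma~\ref{lem:mark} is Sudan's~\cite{Sud97}. To our knowledge, the new ingredients are the use of worst-case $\BQP$ answers as the pad, the encoding of Lemma~\ref{lem:mark}, and the completeness argument.

\subsection{Limitations and open questions}

The input distribution in Theorem~\ref{thm:main} is natural, but the concept class is engineered. We do not claim that it describes a laboratory task, and it would be interesting to know whether some physically motivated class is complete in the sense of Theorem~\ref{thm:complete}. Hardness holds for the worst concept in the class, as the PAC definition requires, and we do not show how to sample hard concepts efficiently. Finally, we do not derive a separation from $\mathsf{BPP}\neq\BQP$. By Theorem~\ref{thm:complete}, doing so in the presence of one-way functions amounts to showing that statement (ii) implies $\mathsf{BPP}=\BQP$.

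\begin{thebibliography}{99}
\small
\bibitem{BME26} R.~Bandyopadhyay, R.~Molteni, J.~Eisert, V.~Dunjko, S.~Jerbi. Provable learning separation for predicting time-evolution of quantum many-body systems. arXiv:2607.06472, 2026.
\bibitem{BHMS25} G.~Blanc, Y.~Huang, T.~Malkin, R.~Servedio. Is nasty noise actually harder than malicious noise? arXiv:2511.09763, 2025.
\bibitem{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, M.~Warmuth. Occam's razor. \emph{Inf.\ Process.\ Lett.} 24, 1987.
\bibitem{BKS26} V.~Bokov, L.~Kohl, S.~Schmitt, V.~Dunjko. Machine learning with minimal use of quantum computers: Provable advantages in Learning Under Quantum Privileged Information (LUQPI). arXiv:2601.22006, 2026.
\bibitem{DGR99} S.~Decatur, O.~Goldreich, D.~Ron. Computational sample complexity. \emph{SIAM J.\ Comput.} 29, 1999.
\bibitem{ELSW07} A.~Elbaz, H.~Lee, R.~Servedio, A.~Wan. Separating models of learning from correlated and uncorrelated data. \emph{J.\ Mach.\ Learn.\ Res.} 8, 2007.
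\bibitem{Fre95} Y.~Freund. Boosting a weak learning algorithm by majority. \emph{Inf.\ Comput.} 121, 1995.
\bibitem{GHR92} M.~Goldmann, J.~H{\aa}stad, A.~Razborov. Majority gates vs.\ general weighted threshold gates. \emph{Comput.\ Complexity} 2, 1992.
\bibitem{GGM86} O.~Goldreich, S.~Goldwasser, S.~Micali. How to construct random functions. \emph{J.\ ACM} 33, 1986.
\bibitem{GUV09} V.~Guruswami, C.~Umans, S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J.\ ACM} 56, 2009.
\bibitem{GD23} C.~Gyurik, V.~Dunjko. Exponential separations between classical and quantum learners. arXiv:2306.16028, 2023.
\bibitem{HILL99} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin, M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J.\ Comput.} 28, 1999.
\bibitem{JGM24} S.~Jerbi, C.~Gyurik, S.~Marshall, R.~Molteni, V.~Dunjko. Shadows of quantum machine learning. \emph{Nat.\ Commun.} 15, 2024.
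\bibitem{MGD24} R.~Molteni, C.~Gyurik, V.~Dunjko. Exponential quantum advantages in learning quantum observables from classical data. arXiv:2405.02027, 2024.
\bibitem{MMD25} R.~Molteni, S.~Marshall, V.~Dunjko. Quantum machine learning advantages beyond hardness of evaluation. arXiv:2504.15964, 2025.
\bibitem{Ogi95} M.~Ogihara. Polynomial-time membership comparable sets. \emph{SIAM J.\ Comput.} 24, 1995.
\bibitem{PG24} J.~P\'erez-Guijarro. On classical advice, sampling advice and complexity assumptions for learning separations. arXiv:2408.13880, 2024.
\bibitem{Sch90} R.~Schapire. The strength of weak learnability. \emph{Mach.\ Learn.} 5, 1990.
\bibitem{SG04} R.~Servedio, S.~Gortler. Equivalences and separations between quantum and classical learnability. \emph{SIAM J.\ Comput.} 33, 2004.
\bibitem{Sud97} M.~Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{J.\ Complexity} 13, 1997.
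\bibitem{YIM23} H.~Yamasaki, N.~Isogai, M.~Murao. Advantage of quantum machine learning from general computational advantages. arXiv:2312.03057, 2023.
\bibitem{Yao82} A.~Yao. Theory and applications of trapdoor functions. \emph{FOCS}, 1982.
\end{thebibliography}

\appendix

\section{Details regarding the masked concept class}
\label{app:mark}

\subsection{Proof of Lemma~\ref{lem:mark}}

\begin{proof}
Let $\gamma=1/(4K)$, and let $q=2^r$ be the least power of two with $q\ge(4Kn)^C/\eta$, where $C$ is the constant of Fact~\ref{fact:ext}. Then $q=\poly(n)$, and $r\le n/4$ for large $n$. Take the extractor of Fact~\ref{fact:ext} and identify its range with $\mathbb{F}_q^2$. Its number of seeds satisfies $J\le\eta q$. Define
\[
P_w(X)=\sum_{j=1}^{K}w_jX^{j-1},\qquad
G_w=\{(\xi,P_w(\xi)):\xi\in\mathbb{F}_q\},\qquad
\Gamma(a,z)=\{\Ext(a,s)+(0,z):s\in[J]\},
\]
and let
\[
A_w=\{(a,z):\Gamma(a,z)\cap G_w=\emptyset\}.
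\]
Property (a) holds because $J$ and $q$ are polynomial. For (b), fix $a$ and $s$. Exactly one value of $z$ moves the point $\Ext(a,s)$ onto $G_w$. A union bound over $s$ gives probability at most $J/q\le\eta$.

For (c), let $|Z|\ge q^5$. At least $q^4=2^{4r}$ points of $Z$ share a second coordinate $z_0$, and their first coordinates are distinct. On these first coordinates the output of the extractor is $\gamma$-close to uniform, so it takes at least $(1-\gamma)q^2$ values. Shifting by $(0,z_0)$ does not change this number. Hence the efficiently computable set
\[
R=\mathbb{F}_q^2\setminus\bigcup_{u\in Z}\Gamma(u)
\]
has at most $q^2/(4K)$ points. If $Z\subseteq A_w$, then $G_w\subseteq R$.

There are more than $q^2/(4K)$ monomials $X^iY^j$ with $0\le i<q/2$ and $0\le j\le\lfloor q/(2K)\rfloor$. By linear algebra we can find a nonzero combination $Q(X,Y)$ of them that vanishes on $R$. If $G_w\subseteq R$, then $Q(X,P_w(X))$ has $q$ roots, and its degree is less than $q/2+(K-1)q/(2K)<q$. It is therefore the zero polynomial, so $Y-P_w(X)$ divides $Q$. The polynomial $Q$ has at most $q/(2K)$ factors of the form $Y-P(X)$. They can be found in time $\poly(q)$ by bivariate factoring, as in~\cite{Sud97}. We output the coefficient strings of those $P$ that have degree less than $K$ and coefficients in $\bits$.
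\end{proof}

\subsection{Proof of Lemma~\ref{lem:quantum}}

\begin{proof}
Let $\mathcal{H}$ consist of all functions $h_{w',k'}$ with $w'\in\bits^K$ and $|k'|\le\Lambda(n)$, together with the indicator functions of all sets of fewer than $q^5$ inputs.\footnote{We clock the evaluation algorithm of the base family, so that $f_{k'}$ is defined for every string $k'$.} These functions have polynomial-size circuits, and $\ln|\mathcal{H}|=\poly(n)$. The learner draws $\lceil(\ln|\mathcal{H}|+\ln(2/\delta))/\epsilon\rceil$ examples of the target $h_{w,k}$. By Fact~\ref{fact:occam}, it suffices to find a consistent member of $\mathcal{H}$ with probability at least $1-\delta/2$.

Let $Z$ be the set of inputs in the sample that have label $1$. If $|Z|<q^5$, the indicator function of $Z$ is consistent, and the learner outputs it.

Otherwise the learner applies Lemma~\ref{lem:mark}(c). Since $Z\subseteq A_w$, the list contains $w$. For each entry of the form $w'=\langle\vx',y'\rangle$, the learner runs the quantum algorithm for $\Pi$ on each instance in $\vx'$, amplified to error $\delta/(2\Lambda(n))$ on instances that satisfy the promise. Let $v'$ be the string of outcomes. The learner outputs the first function $h_{w',\,y'\oplus v'}$ that is consistent with the sample.

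For the entry $w'=w$, all instances satisfy the promise, so $y'\oplus v'=k$ with probability at least $1-\delta/2$. In that case a consistent function is found. Other entries may violate the promise, but they still produce members of $\mathcal{H}$, and these are checked before being output.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We begin with two standard lemmas, in the form in which we need them.

\begin{lemma}
\label{lem:hybrid}
Let $\mu$ be a distribution on $V_n$, and let $T(\vx,v)$ be a random Boolean circuit. For $\vx\sim\mu^\lambda$ and uniform $v\in\bits^\lambda$, put
\[
\Delta=\Pr[T(\vx,\Pi(\vx))=1]-\Pr[T(\vx,v)=1].
\]
From one draw of $T$ and $\lambda$ examples of $\Pi$ under $\mu$, one can efficiently build a circuit $g$, of the size of $T$ up to an additive constant, such that
\[
\mathbb{E}_g\Pr_{x\sim\mu}[g(x)=\Pi(x)]=\frac12+\frac{\Delta}{\lambda}.
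\]
\end{lemma}

\begin{proof}
Choose $i\in[\lambda]$ uniformly, and take $x_j$ from the examples for each $j\ne i$. Set $v_j=\Pi(x_j)$ for $j<i$, and choose $v_j$ uniformly for $j\ge i$. On input $x$, the circuit $g$ sets $x_i=x$. It outputs $v_i$ if $T(\vx,v)=1$, and $1-v_i$ otherwise.

Let $p_i$ be the acceptance probability of $T$ when the first $i$ bits of $v$ are correct and the rest are uniform. Let $\bar p_i$ be the same probability with the $i$th bit flipped, so that $p_{i-1}=(p_i+\bar p_i)/2$. Given $i$, the circuit $g$ is correct with probability
\[
\tfrac12p_i+\tfrac12(1-\bar p_i)=\tfrac12+p_i-p_{i-1}.
\]
Averaging over $i$ proves the lemma, because $p_\lambda-p_0=\Delta$.
\end{proof}

\begin{lemma}
\label{lem:minimax}
Suppose that for every distribution $\mu$ on $V_n$, some circuit of size $s$ agrees with $\Pi$ with probability at least $1/2+\gamma$ under $\mu$. Then $\size(n)=O(sn/\gamma^2)$.
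\end{lemma}

\begin{proof}
By the minimax theorem, some distribution over circuits of size $s$ is correct on each $x\in V_n$ with probability at least $1/2+\gamma$. By Hoeffding's inequality, the majority of $\lceil n/\gamma^2\rceil$ independent draws is wrong on a given $x$ with probability at most $e^{-2n}$. Since $|V_n|\le2^n$, some choice of draws is correct on all of $V_n$.
\end{proof}

The next lemma turns a learner into a test for the pad.

\begin{lemma}
\label{lem:test}
Let $F$ be as in Fact~\ref{fact:prf}, and suppose that a classical algorithm $\mathcal{A}$ weakly learns $\Cstar$. Then there is a randomized polynomial-time algorithm $T$, which uses the advice of $\mathcal{A}$ if there is any, with the following property. For every constant $d$, all large $\lambda$, all $\lambda\le n\le\lambda^d$ and every $\vx\in V_n^\lambda$,
\[
\Pr[T(\vx,\Pi(\vx))=1]-\Pr_{v\in\bits^\lambda}[T(\vx,v)=1]\ge\frac12.
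\]
\end{lemma}

\begin{proof}
We clock $\mathcal{A}$ so that it stops within $t=\poly(n)$ steps on every oracle. On input $(\vx,v)$, the test does the following.
\begin{enumerate}
\item Draw $k\in\bits^\lambda$ uniformly, and set $w=\langle\vx,k\oplus v\rangle$.
\item Run $\mathcal{A}$, answering its example requests and membership queries according to $h_{w,k}$. Reject unless it outputs a circuit $g$.
\item Draw $N=n^3$ fresh uniform inputs $(a,z)$. Accept if $g(a,z)=F_k(a)$ for at least a $\frac12+\frac1{4n}$ fraction of them.
\end{enumerate}

\emph{Correct guess.} If $v=\Pi(\vx)$, then $h_{w,k}\in\Cstar_n$ for every $k$. With probability at least $2/3$, the circuit $g$ agrees with $h_{w,k}$ on at least a $\frac12+\frac1n$ fraction of the inputs. By Lemma~\ref{lem:mark}(b), it then agrees with $F_k(a)$ on at least a $\frac12+\frac1n-\frac1{n^2}\ge\frac12+\frac1{2n}$ fraction. By Hoeffding's inequality, step 3 then rejects with probability at most $e^{-2N/(4n)^2}=e^{-n/8}$. So $T$ accepts with probability at least $2/3-e^{-n/8}$.

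\emph{Uniform guess.} If $v$ is uniform, then $y=k\oplus v$ is uniform and independent of $k$. The experiment can therefore be run by drawing $y$ directly and using only oracle access to $F_k$. With $\vx$ and the advice hardwired, it is a randomized oracle circuit of size $\poly(n)=\poly(\lambda)$. By Fact~\ref{fact:prf}, replacing $F_k$ by a uniformly random function $\Phi$ changes the acceptance probability by at most $1/20$.

Step 2 queries $\Phi$ on at most $t$ points. Except with probability $N(t+N)2^{-n}$, the $N$ values of $a$ in step 3 are distinct and have not been queried. In that case the values $\Phi(a)$ are independent fair bits, and they are independent of the values $g(a,z)$. Step 3 then accepts with probability at most $e^{-n/8}$.

The difference between the two cases is at least $2/3-1/20-2e^{-n/8}-N(t+N)2^{-n}$, which exceeds $1/2$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
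The concepts are efficiently evaluatable by Lemma~\ref{lem:mark}(a), and their inputs have $n+\log_2q=n+O(\log n)$ bits. Part (a) is Lemma~\ref{lem:quantum}.

For (b), suppose that a weak learner with advice exists, and apply Lemma~\ref{lem:test} with $\lambda=n$. Its bound holds for each $\vx$, so $\Delta\ge1/2$ for every distribution $\mu$ on $V_n$. By Lemma~\ref{lem:hybrid}, for every $\mu$ some circuit agrees with $\Pi$ with probability at least $\frac12+\frac1{2n}$. The size of this circuit is bounded by a polynomial in $n$ that does not depend on $\mu$. Lemma~\ref{lem:minimax} now gives $\size(n)\le\poly(n)$, which contradicts $\PBQP\not\subseteq\Ppoly$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}
\label{app:complete}

\begin{proof}
\emph{(i) implies (ii).} Let $0<\kappa\le1$ be a rational constant, and put $\lambda=\lceil n^\kappa\rceil$. Then $\lambda\le n\le\lambda^{\lceil1/\kappa\rceil}$, so Lemma~\ref{lem:test} applies for all large $n$. Combining it with Lemma~\ref{lem:hybrid} gives a polynomial-time algorithm with the following property. Under every distribution on $V_n$, it uses $\lambda$ examples and outputs a circuit whose expected advantage over $1/2$ is at least $1/(2\lambda)$.

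Let $p$ be the probability that this advantage is at least $1/(4\lambda)$. The advantage never exceeds $1/2$, so $1/(2\lambda)\le p/2+1/(4\lambda)$, which gives $p\ge1/(2\lambda)$. We apply Fact~\ref{fact:boost} with $m=\lambda$ and $\gamma=1/(4\lambda)$. The resulting learner runs in time $\poly(n,1/\epsilon,1/\delta)$ and uses $O((\lambda/(\epsilon\delta))^{C'})$ examples, where $C'$ is a universal constant. Taking $\kappa\le\alpha/C'$ proves (ii). The finitely many small values of $n$ are handled by a table.

\medskip
\emph{(ii) implies (iii).} Let $(\mathcal{C},\mathcal{D})\in\QQ$. We write $\ell$ for its size parameter and $c\in\mathcal{C}_\ell$ for the target. Let $\rho>0$ be a parameter to be fixed below, with $1/\rho$ an integer.

With accuracy and confidence parameters $\rho/3$, the quantum learner uses a training set $\mathcal{T}$ of size $\poly(\ell/\rho)$. Let $Q_{\mathcal{T},u}$ be the quantum circuit that runs this learner on $\mathcal{T}$ and then evaluates the hypothesis at $u$ with error at most $\rho/3$. Taking the probability over $\mathcal{T}$, over $u\sim\mathcal{D}_\ell$ and over the measurements, we have
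\begin{equation}
\label{eq:rho}
\Pr[Q_{\mathcal{T},u}\ne c(u)]\le\rho.
\end{equation}
Since $\Pi$ is complete, we can classically compute, in polynomial time, an instance $x(\mathcal{T},u)$ with the following property. If $Q_{\mathcal{T},u}$ outputs a bit $\sigma$ with probability at least $2/3$, then $x(\mathcal{T},u)$ satisfies the promise and has answer $\sigma$. We pad all these instances to length $n=(\ell/\rho)^d$, where the integer $d$ depends only on the quantum learner and the reduction.

Call $u$ \emph{bad} for $\mathcal{T}$ if $Q_{\mathcal{T},u}\ne c(u)$ with probability more than $1/3$. Let $\beta(\mathcal{T})$ be the probability that $u\sim\mathcal{D}_\ell$ is bad. Equation~\eqref{eq:rho} gives $\mathbb{E}\,\beta(\mathcal{T})\le3\rho$. By Markov's inequality,
\begin{equation}
\label{eq:beta}
\beta(\mathcal{T})\le9\rho/\delta
\end{equation}
except with probability $\delta/3$ over $\mathcal{T}$.

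Let $\mathcal{B}$ be the learner from (ii) with $\alpha=1/(2d)$, run with accuracy $\epsilon/2$ and confidence parameter $\delta/3$. It uses $m\le P\sqrt{\ell/\rho}$ examples. Here $P=\poly(1/\epsilon,1/\delta)$ does not depend on $\rho$, and we may assume that $P\ge1/\epsilon$. We now fix
\[
1/\rho=\left\lceil 27^2P^2\ell/\delta^4\right\rceil.
\]
Then $n=\poly(\ell,1/\epsilon,1/\delta)$, and
\begin{equation}
\label{eq:choice}
m\cdot\frac{9\rho}{\delta}\le\frac{9P\sqrt{\ell\rho}}{\delta}\le\frac\delta3,
\qquad\qquad
\frac{9\rho}{\delta}\le\frac\epsilon2.
\end{equation}

The classical learner draws $\mathcal{T}$, followed by $m$ further examples $(u_i,c(u_i))$. It runs $\mathcal{B}$ on the pairs $(x(\mathcal{T},u_i),c(u_i))$ and obtains a circuit $g$. Its hypothesis is $u\mapsto g(x(\mathcal{T},u))$. All of this takes classical polynomial time.

Fix a $\mathcal{T}$ that satisfies~\eqref{eq:beta}. Let $\mu$ be the distribution of $x(\mathcal{T},u)$ conditioned on $u$ not being bad, which is a distribution on $V_n$. By~\eqref{eq:choice}, none of the $u_i$ is bad, except with probability $\delta/3$. Conditioned on this event, the pairs given to $\mathcal{B}$ are independent, correctly labeled examples of $\Pi$ under $\mu$. Hence $g$ has error at most $\epsilon/2$ under $\mu$, except with probability $\delta/3$. The hypothesis then has error at most $\epsilon/2+\beta(\mathcal{T})\le\epsilon$. The three failure probabilities sum to $\delta$, so $(\mathcal{C},\mathcal{D})\in\CC$. This step did not use one-way functions.

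\medskip
\emph{(iii) implies (iv).} This follows from $\CC\subseteq\QC\subseteq\QQ$.

\medskip
\emph{(iv) implies (i).} By Lemma~\ref{lem:quantum}, the class $\Cstar$ with the uniform distribution is in $\QC$, and hence in $\CC$. Run the classical learner with $\epsilon=1/4$ and $\delta=1/3$.

\medskip
Each implication remains valid if the classical learners have advice. In that setting, (i) implies $\PBQP\subseteq\Ppoly$ by Theorem~\ref{thm:main}. Conversely, $\PBQP\subseteq\Ppoly$ implies (ii) with no examples at all, by taking a circuit for $\Pi$ as the advice.
\end{proof}

\section{Proofs of Theorem~\ref{thm:generic} and Corollary~\ref{cor:trees}}
\label{app:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Membership in $\QC$ is Lemma~\ref{lem:quantum}. Suppose that $\mathcal{A}$ is a classical learner with advice for the masked class, clocked as before. We construct a classical learner with advice for $\{f_k\}$. Write $\Lambda=\Lambda(n)$ and $\epsilon=\epsilon(n)$.

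For any message $w$, define a learner $\mathcal{B}_w$ as follows. It turns each example $(a,f_k(a))$ into an example of $h_{w,k}$ by drawing $z$ and testing membership in $A_w$. This does not require knowing $k$. It runs $\mathcal{A}$ with accuracy $\epsilon/100$ and confidence parameter $1/100$ to obtain a circuit $g$. It then draws one uniform $z^*$ and outputs $a\mapsto g(a,z^*)$.

Suppose that $w=\langle\vx,k\oplus\Pi(\vx)\rangle$ and that $\mathcal{A}$ succeeds. Averaged over $z^*$, the error of the output with respect to $f_k$ is at most $\epsilon/100+\eta=\epsilon/50$. By Markov's inequality it exceeds $\epsilon/2$ with probability at most $0.04$. Thus, for such $w$, the learner $\mathcal{B}_w$ achieves error at most $\epsilon/2$ with probability at least $0.95$.

For each key $k$, define a test $T_k(\vx,v)$. It runs $\mathcal{B}_{\langle\vx,k\oplus v\rangle}$ on examples of $f_k$. It then estimates the error of the output to within $\epsilon/4$, with probability at least $0.99$, from $O(1/\epsilon^2)$ further examples. It accepts if the estimate is at most $3\epsilon/4$. For every $\vx\in V_n^\Lambda$ we have
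\[
\Pr[T_k(\vx,\Pi(\vx))=1]\ge0.94.
\]
Once its examples and coins are fixed, $T_k$ is a circuit, so $\mathcal{D}_n$ need not be efficiently samplable. Let $s=\poly(n)$ bound the size of the circuits that Lemma~\ref{lem:hybrid} builds from $T_k$, for all $k$.

Since $\size(n)=n^{\omega(1)}$, Lemma~\ref{lem:minimax} shows that for all large $n$ there is a distribution $\mu$ on $V_n$ under which no circuit of size $s$ agrees with $\Pi$ with probability $\frac12+\frac1{20\Lambda}$ or more. By Lemma~\ref{lem:hybrid}, each $T_k$ has $\Delta<0.05$ under $\mu$. Hence $T_k$ accepts with probability at least $0.89$ when $\vx\sim\mu^\Lambda$ and $v$ is uniform.

In this experiment the message is $w=\langle\vx,y\rangle$ with $y$ uniform, so its distribution does not depend on $k$. Allowing for a failure of the estimate, we conclude the following. For every $k$, the learner $\mathcal{B}_w$ with such a random $w$ learns $f_k$ to error $\epsilon$ with probability at least $0.88$.

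Draw $100\Lambda$ such messages independently. For a fixed $k$, Hoeffding's inequality shows that their average success probability is below $0.68$ with probability at most $e^{-8\Lambda}<2^{-\Lambda}$. So there is one list of messages whose average success probability is at least $0.68$ for all keys simultaneously. Take this list and the advice of $\mathcal{A}$ as the new advice, and run $\mathcal{B}_w$ for a random $w$ from the list. This learns $\{f_k\}$ to error $\epsilon$ with probability more than $2/3$ for all large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Let $\{f_k\}$ be the hard family of decision trees or DNF formulas, with $k$ a description of fixed length. For $w=\langle\vx,k\oplus\Pi(\vx)\rangle$, replace $h_{w,k}$ by
\[
h'_{w,k}(a,b,j)=\begin{cases}f_k(a)&\text{if }b=0,\\ w_j&\text{if }b=1,\end{cases}
\]
where $b\in\bits$, the index $j$ has $\lceil\log_2K\rceil$ bits, and $w$ is extended by zeros. If $f_k$ is a decision tree, then $h'_{w,k}$ is a decision tree with $O(K)$ more leaves. If $f_k$ is a DNF formula, then $h'_{w,k}$ is a DNF formula with at most $K$ more terms.

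With probability at least $1-\delta/2$, a uniform sample of size $O(K\log(K/\delta))$ reveals every bit of $w$. The quantum learner then computes $\Pi(\vx)$ with error at most $\delta/2$, recovers $k$, and outputs $h'_{w,k}$.

For classical hardness, modify $\mathcal{B}_w$ in the previous proof. It creates examples of $h'_{w,k}$ by drawing $b$ and $j$, and it outputs $a\mapsto g(a,0,j^*)$ for one uniform $j^*$. If $g$ has error at most $\epsilon/100$, then its error conditioned on $b=0$ is at most $\epsilon/50$. This is the bound used in that proof, and the rest of the argument is unchanged.
\end{proof}

\end{document}
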